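# Integer Linear-Exponential Programming with Automata, Digit Sums, and Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear-exponential systems are integer linear programs with additional terms $2^x$ and $(x \bmod 2^y)$. Chistikov, Mansutti and Starchak proved that their feasibility problem is in NP. We extend this theorem in three directions and determine the exact complexity in each.

First, with constraints given by finite automata, feasibility is PSPACE-complete. The best previous upper bound was EXPSPACE. Second, feasibility remains decidable after adding the binary digit-sum function, and it becomes EXPSPACE-complete. In particular, so is existential Presburger arithmetic with digit sums. Third, an optimal solution of a linear-exponential system can be computed in polynomial time with an NP oracle. The best previous bound was $\mathrm{FNP}^{\mathrm{NP}}$.

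## 1 Introduction

A *linear-exponential system* is a conjunction of constraints $\tau\le 0$, $\tau<0$ and $\tau=0$, where each term $\tau$ has the form
$$\sum_{i=1}^n\Big(a_i x_i+b_i 2^{x_i}+\sum_{j=1}^n c_{i,j}\,(x_i \bmod 2^{x_j})\Big)+c$$
with integer coefficients written in binary. The least solution of such a system may be a tower of exponentials. Nevertheless, Chistikov, Mansutti and Starchak [CMS24, Theorem 1] proved that the existence of an integer solution can be decided in NP. The problem is NP-hard, so this bound is final. Two questions remain: what else can be allowed in the constraints, and can one optimise?

The best studied addition is that of *regular constraints*, which require a finite automaton to accept the binary expansions of a tuple of variables. They express bitwise operations, for instance. The resulting problem is PSPACE-hard. It was placed in EXPSPACE by Draghici, Haase and Manea [DHM24], and again by Starchak [Sta25]. We close this gap.

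**Theorem 1.** *Deciding whether a linear-exponential system with regular constraints has a solution over $\mathbb N$ is PSPACE-complete. The upper bound holds for arbitrary Boolean combinations of such constraints.*

As an application, consider constraints on bit strings that combine regular membership with linear arithmetic on lengths and numerical values. A string of length $x$ and value $y<2^x$ is coded by the number $2^x+y$. So these constraints, shown decidable in EXPSPACE in [DHM24], are PSPACE-complete.

Exponentiation is a special case of counting digits. Writing $s(x)$ for the number of ones in the binary expansion of $x$, we have
$$y=2^x\iff s(y)=1\ \wedge\ s(y-1)=x .$$
With regular constraints, the function $s$ also expresses Hamming distances and the number of occurrences of a block of digits. To our knowledge, it was not known whether the existential theory of addition and $s$ is decidable.

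**Theorem 2.** *The existential theory of $(\mathbb N,0,1,+,s,\le)$ is EXPSPACE-complete. The upper bound holds even with exponentials, remainders and regular constraints. It drops to PSPACE if the total number of occurrences of $s$ and $2^{(\cdot)}$ is bounded by a constant.*

The complexity of optimisation was raised in [CMS24, Section 9]. Hitarth, Mansutti and Shabadi [HMS25] showed that optimal solutions can be written as short straight-line programs, and they placed the problem in $\mathrm{FNP}^{\mathrm{NP}}$. They left open how to do binary search over the numbers that these programs represent. We give such a search.

**Theorem 3.** *There is a deterministic polynomial-time algorithm with an NP oracle that, given a linear-exponential system over $\mathbb N$ and a linear-exponential objective, reports infeasibility or unboundedness, or else outputs straight-line programs for the optimal value and for an optimal solution.*

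This bound is tight, since already 0–1 integer programming is complete for $\mathrm{FP}^{\mathrm{NP}}$ [Kre88].

**A look ahead.** Section 2 discusses earlier work. Section 3 translates formulae into a reachability problem for *counting automata*. Section 4 solves this problem for the automata that arise from exponentials, and Section 5 solves it in general. Section 6 proves the EXPSPACE lower bound, and Section 7 describes the binary search. The three theorems are assembled in Section 8. Theorems 1 and 2 are proved from first principles. Theorem 3 uses the main theorems of [CMS24] and [HMS25].

## 2 Arithmetic theories with exponentials, automata, and counting

*Büchi arithmetic* extends linear arithmetic with the predicate $V_2(x,y)$, which says that $y$ is the largest power of $2$ dividing $x$. Its existential fragment is NP-complete [GHW19]. *Semenov arithmetic* has the function $2^x$ instead. Their combination, *Büchi–Semenov arithmetic*, is undecidable [CP86], but its existential fragment is in NP [CMS24].

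*Regular predicates* were added to this fragment in [DHM24]. Section 4 follows an idea of that paper: keep exponents only modulo the lengths of some cycles, and recover a solution by pumping. In [DHM24] the moduli grow doubly exponentially. We choose all cycles in the original automaton and show that pumping one of them preserves the residues needed for the others. The moduli come from iterating Euler's totient function, a device that also appears in [CMS24, Section 7].

*Parikh automata* [KR03] count digits and compare the counts with each other. Starchak [Sta23] characterised them by existential formulae over addition, bitwise conjunction and the predicate $s(x)=s(y)$. In Theorem 2 a count is compared with a number that the automaton is itself reading. Our procedure combines a known normal form for Parikh images [KT10] with an elimination step that removes one counter at a time.

## 3 Preliminaries

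Variables range over $\mathbb N$ unless stated otherwise. Logarithms are binary, $\|\cdot\|$ is the maximum norm, and $\Phi$ is Euler's totient function. Positions in words and paths start at $0$.

**Regular constraints.** A word $\delta_0\cdots\delta_{m-1}$ over $\{0,1\}^k$ *encodes* the tuple $\sum_a2^a\delta_a$. A regular constraint is given by a non-deterministic finite automaton (NFA), and it holds for a tuple if the NFA accepts some encoding of that tuple. In polynomial time one can modify the NFA so that it accepts all encodings of these tuples. NFAs that read the most significant digit first can be reversed. A *formula* is a Boolean combination of regular constraints, $V_2$-atoms, and (in)equalities between terms built with $+$, $2^{(\cdot)}$, $(\cdot \bmod 2^{(\cdot)})$ and $s$.

**Counting automata.** A *counting automaton* of dimension $d$ has finitely many states, some initial and some final. Its transitions are tuples $(q,u,v,q')$ with $u,v\in\mathbb Z^d$. For a path $\pi$ with labels $(u_0,v_0),\dots,(u_{m-1},v_{m-1})$, put
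$$\operatorname{cnt}(\pi)=\sum_a u_a,\qquad \operatorname{val}(\pi)=\sum_a 2^a v_a .$$
A *run* is a path from an initial state to a final state. It is *balanced* if $\operatorname{cnt}(\pi)=\operatorname{val}(\pi)$.

The automaton has *size* $S\ge2$ if its states are numbers in $[1,S]$ and all labels satisfy $\|u\|,\|v\|\le S$. It is *presented in space $\xi$* if being an initial state, a final state or a transition can be verified in non-deterministic space $\xi$.

A transition has *colour* $i$ if $u$ is the $i$th unit vector. The automaton is *segmented* if the following holds in every run: each $v$ lies in $\{0,1\}^d$, each $u$ is zero or a unit vector, and the transitions of each colour are consecutive. In this case $\operatorname{cnt}_i$ is the number of transitions of colour $i$. Likewise, $\operatorname{val}_i$ is the number written in binary on *track* $i$, the sequence of $i$th components of the labels $v$.

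**Lemma 4.** *Let $\varphi$ be a formula with $d$ occurrences of $2^{(\cdot)}$ and $s$ in total. In non-deterministic polynomial time one can produce a counting automaton of dimension $d$ and size $2^{\mathrm{poly}(|\varphi|)}$, presented in polynomial space, such that $\varphi$ is satisfiable if and only if the automaton of some branch has a balanced run. If $s$ does not occur in $\varphi$, the automaton is segmented.*

*Proof.* Name all subterms by fresh variables, guess the truth values of the atoms, and introduce slack variables. The relations $V_2$ and "$y$ is a power of two and $z=x \bmod y$" are regular. We thus obtain a conjunction of linear equations, possibly negated regular constraints, equations $y_i=2^{x_i}$ for $i\le e$, and equations $z_i=s(w_i)$ for $e<i\le d$.

Guess the order of the exponents and renumber them so that $x_1\le\dots\le x_e$. Put $x_0=0$ and $y_0=1$. For $i\le e$, require $y_i$ to be a power of two, and add variables $z_i=x_i-x_{i-1}$ and $w_i=y_i-y_{i-1}$. The ones of $w_i$ then occupy exactly the positions from $\log y_{i-1}$ to $\log y_i-1$. So the equations $y_i=2^{x_i}$ are jointly equivalent to the equations $z_i=s(w_i)$ for $i\le e$.

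An equation $\boldsymbol a\cdot\boldsymbol x=c$ is recognised by the usual carry automaton [WB00]. It starts in state $-c$, moves from $\kappa$ to $(\kappa+\boldsymbol a\cdot\delta)/2$ on the letter $\delta$ whenever this is an integer, and accepts in state $0$. Its states have polynomially many bits. Apply the subset construction to the regular constraints, complement where needed, and take the product of all these automata.

Label each transition of the product by the digits $u$ of $(w_1,\dots,w_d)$ and the digits $v$ of $(z_1,\dots,z_d)$. A run is balanced exactly when $s(w_i)=z_i$ for all $i$. If $e=d$, the ones of $w_1,\dots,w_d$ form disjoint intervals, so the automaton is segmented. ∎

## 4 Solving systems with regular constraints

**Proposition 5.** *Consider a segmented automaton of dimension $d\ge 1$ and size $S$, presented in space $\xi$. The existence of a balanced run is decidable in non-deterministic space $O(\xi+d^4\log S)$.*

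We relax each equation $\operatorname{cnt}_i=\operatorname{val}_i$ with a large value to a congruence and an inequality. The equations are then restored by pumping, starting with the smallest value. Pumping changes the larger values, so it has to preserve their residues.

### 4.1 Pumping and residues

**Lemma 6.** *Let $K\ge1$, and let $t\in\mathbb N$ be a multiple of $K$ and of $p-1$ for every prime $p\mid K$. Insert $t$ copies of a binary word into an encoding of $x\in\mathbb N$, at a position $a$ with $2^a\ge K$. The resulting number $x'$ satisfies $x'\ge x$ and $x'\equiv x\pmod K$.*

*Proof.* Let the word have length $\ell$ and value $w$. Put $y=2^\ell$ and $g=1+y+\dots+y^{t-1}$. Write $x=x_0+2^ax_1$ with $0\le x_0<2^a$. Then
$$x'-x=2^a g\,\big(w+(y-1)x_1\big)\ge0 .$$
It suffices to show that every prime power $p^k\mid K$ divides $2^ag$.

- If $p=2$, then $p^k\mid 2^a$.
- If $p$ is odd and $p\nmid y-1$, then $y^t\equiv1\pmod{p^k}$ by Euler's theorem. Hence $p^k$ divides $g=(y^t-1)/(y-1)$.
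- If $p\mid y-1$, we use $p^k\mid t$. The number $g$ is a multiple of $\prod_{j<k}\sum_{i<p}y^{ip^j}$, and each of these $k$ factors is divisible by $p$. ∎

**The moduli.** Given $r\le d$ and $\ell_1,\dots,\ell_r\in[1,S]$, define
$$L=L_0=\ell_1\cdots\ell_r,\qquad L_{j+1}=\Phi(L_j),\qquad M_k=L^kL_1\cdots L_k,\qquad M=M_d .$$
Then $M_0\mid M_1\mid\dots\mid M$ and $M\le L^{2d}\le S^{2d^2}$. Every prime $p\mid M_{k-1}$ divides some $L_j$ with $0\le j<k$, and then $p-1\mid L_{j+1}$. Hence, for $k\ge1$,
$$M_k/L\ \text{ is a multiple of } M_{k-1}\text{ and of } p-1 \text{ for every prime } p\mid M_{k-1}. \tag{1}$$

### 4.2 Witnesses

Let $T=S^{7d^3}$, so that $T\ge S M^{2d+1}$ and $T\ge S+d$. Let $h$ be the least natural number with $2^h\ge h+(2d+2)T$. Then $h=O(d^3\log S)$.

A run $\rho$ is a *witness* if, after renumbering the coordinates, there are $r\in[0,d]$ and $\ell_1,\dots,\ell_r\in[1,S]$ such that:

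- **(W1)** For $i>r$, $\operatorname{cnt}_i(\rho)=\operatorname{val}_i(\rho)<2^h$.
- **(W2)** For $i\le r$, $\operatorname{cnt}_i(\rho)\le2^h\le\operatorname{val}_i(\rho)$ and $\operatorname{cnt}_i(\rho)\equiv\operatorname{val}_i(\rho)\pmod M$.
- **(W3)** For $i\le r$, some factor $\gamma_i$ of $\rho$ is a cycle of length $\ell_i$ made of transitions of colour $i$. It starts at a position $a_i\ge h$, and the tracks $i,\dots,d$ are zero at all positions $\ge a_i$.

**Lemma 7.** *If there is a witness, there is a balanced run.*

*Proof.* For $k=r,r-1,\dots,0$ we construct a run with the following properties:

- $\operatorname{cnt}_i=\operatorname{val}_i$ for all $i>k$;
- for all $i\le k$, condition (W3) holds and $\operatorname{val}_i-\operatorname{cnt}_i$ is a non-negative multiple of $M_k$.

For $k=r$ the witness will do, and for $k=0$ the run is balanced.

Take such a run with $k\ge1$. Insert $t=(\operatorname{val}_k-\operatorname{cnt}_k)/\ell_k$ copies of $\gamma_k$ at position $a_k$. This raises $\operatorname{cnt}_k$ to $\operatorname{val}_k$ and changes no other count. By (W3), the values of the tracks $k,\dots,d$ do not change.

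Let $i<k$. The number $t$ is a multiple of $M_k/L$, and $2^{a_k}\ge2^h\ge M$. By (1) and Lemma 6, $\operatorname{val}_i$ does not decrease and keeps its residue modulo $M_{k-1}$.

It remains to check (W3) for $i$. The factors $\gamma_i$ and $\gamma_k$ have different colours, so they are disjoint and $\gamma_i$ is not split. If $\gamma_i$ comes after $\gamma_k$, it is only moved to the right. If it comes before, then $\gamma_k$ is zero on the tracks $i,\dots,d$, and so are its copies. ∎

**Lemma 8.** *If there is a balanced run, there is a witness.*

*Proof.* Let $\pi$ be balanced, and put $z_i=\operatorname{cnt}_i(\pi)=\operatorname{val}_i(\pi)$. Renumber so that $z_1\ge\dots\ge z_d$. Let $r$ be the number of indices with $z_i\ge2^h$. If $r=0$, then $\pi$ is a witness, so assume $r\ge1$.

For $i\le r$, let $h_i>h$ be the bit length of $z_i$. The tracks $i,\dots,d$ are zero from position $h_i$ on. At least $z_i-h_i\ge z_i/2\ge S$ transitions of colour $i$ lie at positions $\ge h_i$. They are consecutive, so they contain a cycle $\gamma_i$ of some length $\ell_i\le S$. This gives (W3) and determines $M$.

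We now shorten $\pi$. Call the following transitions *protected*:

- the first $h$ transitions;
- all transitions of colours greater than $r$;
- for each $i\le r$, the factor $\gamma_i$ and the transition carrying the leading one of track $i$.

The unprotected transitions form at most $2d+1$ intervals. The *signature* of a position $a$ consists of the current state and the residues modulo $M$ of $2^a$, $\operatorname{cnt}(\pi_{<a})$ and $\operatorname{val}(\pi_{<a})$. Here $\pi_{<a}$ is the prefix of length $a$. There are at most $SM^{2d+1}\le T$ signatures.

Suppose that an unprotected interval has at least $T$ transitions. Then two of its positions $a<b$, counting both ends, have the same signature. Delete the factor between them. The result is a run, and $\operatorname{cnt}$ is unchanged modulo $M$. So is $\operatorname{val}$, because
$$\operatorname{val}(\pi_{<b})+2^b\operatorname{val}(\pi_{\ge b})\equiv\operatorname{val}(\pi_{<a})+2^a\operatorname{val}(\pi_{\ge b})\pmod M .$$
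Repeat until all unprotected intervals are shorter than $T$, and call the resulting run $\rho$.

For $i>r$, track $i$ is zero beyond the first $h$ positions and all transitions of colour $i$ are protected. So (W1) holds. For $i\le r$, both $\gamma_i$ and the leading one of track $i$ remain at positions $\ge h$. Hence (W3) persists and $\operatorname{val}_i(\rho)\ge2^h$. Finally,
$$\operatorname{cnt}_i(\rho)\le h+S+d+(2d+1)T\le2^h .$$
This gives (W2). ∎

*Proof of Proposition 5.* Guess the renumbering, $r$ and the $\ell_i$, and compute $M$ using trial division. Then guess a witness one transition at a time, storing only:

- the current state, and the counts (rejecting if one exceeds $2^h$);
- the residues modulo $M$ of $2^a$ and of the values, where $a$ is the current position;
- the number $\min(a,h)$, the first $h$ bits of each track, and whether a later one has occurred on it;
- which cycles $\gamma_i$ have begun, and the first state and remaining length of the current one.

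These data suffice to check (W1)–(W3), and they take $O(dh)$ bits. Correctness follows from Lemmas 7 and 8. ∎

## 5 Solving systems with digit sums

**Proposition 9.** *Consider a counting automaton of dimension $d\ge 1$ and size $S$, presented in space $\xi$. The existence of a balanced run is decidable in non-deterministic space $O(\xi)+(2d)^{O(d)}\log S$.*

In a balanced run with $\operatorname{val}=X$, the first $\log\|X\|$ transitions contribute very little to the counters. So the remainder of the run must use some cycle very often. We eliminate the number of uses of this cycle by one step of Gaussian elimination, which lowers the dimension. The main point is that its non-negativity can be checked by a finite automaton.

### 5.1 The tail of a run

The first lemma is a weighted form of the normal form for Parikh images in [KT10]. We include its proof.

**Lemma 10.** *Consider a directed graph with $N$ vertices and edge weights in $[-S,S]^d\cap\mathbb Z^d$. Let $D=d!\,(NS)^d$ and $K_0=N^2+ND(2NS+1)^d$. For every path $\tau$ there are*

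- *a path $\tau_0$ with the same endpoints and length at most $K_0$, and*
- *$r\le d$ cycles of length at most $N$, each through a vertex of $\tau_0$, with linearly independent weights $p_1,\dots,p_r$,*

*such that $\operatorname{wt}(\tau)\in\operatorname{wt}(\tau_0)+\mathbb Np_1+\dots+\mathbb Np_r$.*

*Proof.* Cut $\tau$ at the first occurrence of each vertex. From each of the at most $N$ pieces, remove cycles of length at most $N$ until fewer than $N$ edges remain. The resulting path $\tau_1$ has length at most $N^2$ and visits all vertices of $\tau$.

Let $P$ be the set of weights of the removed cycles, so $|P|\le(2NS+1)^d$. Choose the lexicographically least $\mu\in\mathbb N^P$ with $\sum_p\mu_pp=\operatorname{wt}(\tau)-\operatorname{wt}(\tau_1)$.

Suppose that the vectors $p$ with $\mu_p\ge D$ are linearly dependent. By Cramer's rule they satisfy a non-trivial integer relation with coefficients of absolute value at most $D$. Adding this relation to $\mu$, with a suitable sign, gives a lexicographically smaller choice. This is a contradiction.

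So these vectors are independent, and we take them as $p_1,\dots,p_r$. For every other $p\in P$, insert $\mu_p<D$ copies of a removed cycle of weight $p$ into $\tau_1$. This gives $\tau_0$. ∎

Let $\mathcal A$ have dimension $d\ge1$ and size $S$. Its *carry graph* has as vertices the pairs $(q,c)$, where $q$ is a state and $c\in[-S,S]^d\cap\mathbb Z^d$. There is an edge $(q,c)\to(q',c')$ of weight $u$ whenever $(q,u,c-2c',q')$ is a transition. A path from $(q,c)$ to $(q',0)$ yields a path $\tau$ of $\mathcal A$ with $\operatorname{val}(\tau)=c$, and its weight is $\operatorname{cnt}(\tau)$. Conversely, $\tau$ arises in this way if all its suffixes have values of norm at most $S$.

Take $K_0$ from Lemma 10 for $N=S(2S+1)^d$, and let $K=SK_0=S^{O(d^2)}$. A *tail* is a tuple $(q,c,b,p_1,\dots,p_r)$ with the following two properties in the carry graph:

- some path of length at most $K_0$ and weight $b$ leads from $(q,c)$ to a vertex $(q',0)$ with $q'$ final;
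- the vectors $p_j$ are linearly independent, and each is the weight of a cycle of length at most $N$ through a vertex of this path.

The numbers $d$, $S$, $\|b\|$ and $\|p_j\|$ are all at most $K$.

**Lemma 11.** *The automaton $\mathcal A$ has a balanced run if and only if there are a tail, a path $\sigma$ of some length $m$ from an initial state to $q$, and $\lambda\in\mathbb N^r$ such that*
$$\operatorname{val}(\sigma)+2^mc=\operatorname{cnt}(\sigma)+b+\sum_{j}\lambda_jp_j. \tag{2}$$
*In this case they can be chosen so that $m=0$ or both sides of (2) have norm at least $2^{m-1}$.*

*Proof.* Assume (2). Insert $\lambda_j$ copies of the $j$th cycle into the path of the tail. This yields a path $\tau$ of $\mathcal A$ such that $\sigma\tau$ is a balanced run.

Conversely, let $\pi$ be balanced and $X=\operatorname{val}(\pi)$. Let $\beta\in\mathbb N$ be least with $\|X\|<2^\beta$, and let $m=\min(\beta,|\pi|)$. Then $m=0$ or $\|X\|\ge2^{m-1}$. Write $\pi=\sigma\tau$ with $|\sigma|=m$.

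If $\tau$ is non-empty, then $m=\beta$, and for $a\ge m$ we have
$$2^a\|\operatorname{val}(\pi_{\ge a})\|\le\|X\|+\|\operatorname{val}(\pi_{<a})\|<2^a(1+S).$$
So in all cases $\tau$ comes from a path of the carry graph. Applying Lemma 10 to this path gives (2), with both sides equal to $X$. ∎

### 5.2 Elimination of one counter

Let $m_0$ be the least positive integer such that
$$2^m\ge 8d(m+1)K\qquad\text{for all } m\ge m_0. \tag{3}$$
Then $m_0=O(\log K)$. Solutions of (2) with $m<m_0$ can be guessed directly. For the others we build an automaton $\mathcal B$ of dimension $d-1$. It depends on a tail with $r\ge1$ and on a coordinate $k$ in which $p:=p_1$ is non-zero.

**Step (i): writing $\lambda_2,\dots,\lambda_r$ in binary.** Let $\mathcal A'$ have the states and initial states of $\mathcal A$, together with a new state $\top$, which is its only final state. For every vector $\eta=\sum_{j\ge2}\delta_jp_j$ with $\delta_j\in\{0,1\}$, it has:

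- a transition $(q_1,u,v-\eta,q_2)$ for each transition $(q_1,u,v,q_2)$ of $\mathcal A$;
- a *switch* transition $(q,b,c-\eta,\top)$;
- a loop $(\top,0,-\eta,\top)$.

A run $\rho$ of $\mathcal A'$ with its switch at position $m$ describes a path $\sigma$ of length $m$ and numbers $\lambda_2,\dots,\lambda_r\in\mathbb N$. All such choices occur, and
$$\operatorname{val}(\rho)=\operatorname{val}(\sigma)+2^mc-\sum_{j\ge2}\lambda_jp_j,\qquad \operatorname{cnt}(\rho)=\operatorname{cnt}(\sigma)+b .$$
Thus (2) says that $\operatorname{val}(\rho)-\operatorname{cnt}(\rho)=\lambda_1p$. Note also that $\|\operatorname{cnt}(\rho)\|\le(m+1)K$.

**Step (ii): eliminating $\lambda_1$.** Write $x[i]$ for the $i$th coordinate of a vector $x$. Put
$$g=|p[k]|,\qquad f(x)=\operatorname{sign}(p[k])\,x[k],\qquad \Pi(x)=\big(p[k]\,x[i]-p[i]\,x[k]\big)_{i\ne k}.$$
An integer vector $x$ lies in $\mathbb Np$ if and only if $\Pi(x)=0$, $g\mid f(x)$ and $f(x)\ge0$. Consider the following conditions on $\rho$:

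- **(C1)** $m\ge m_0$;
- **(C2)** $f(\operatorname{val}\rho)\equiv f(\operatorname{cnt}\rho)\pmod g$;
- **(C3)** $4d\cdot f(\operatorname{val}\rho)\ge2^m$.

Each can be checked with $K^{O(1)}$ states. For (C1), count up to $m_0$. For (C2), store two residues modulo $g$: that of the current power of two and that of the current difference.

For (C3), write $4d\,f(\operatorname{val}\rho)-2^m=\sum_a2^ay_a$. Here $y_a$ is $4d\,f(v_a)$, decreased by one at the switch, and $v_a$ is the second label of the $a$th transition. Put $\kappa_0=0$ and $\kappa_{a+1}=\lfloor(\kappa_a+y_a)/2\rfloor$. These carries are bounded in absolute value by $\max_a|y_a|$. The sum is non-negative exactly when the last carry is.

Let $\mathcal B$ be the product of $\mathcal A'$ with these three checks, with every label $(u,v)$ replaced by $(\Pi u,\Pi v)$. It has dimension $d-1$ and size $K^{O(1)}=S^{O(d^2)}$.

**Lemma 12.** *The automaton $\mathcal A$ has a balanced run if and only if, for some tail, either (2) has a solution with $m<m_0$, or $\mathcal B$ has a balanced run for some ordering of $p_1,\dots,p_r$ and some $k$.*

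*Proof.* A balanced run of $\mathcal B$ gives a run $\rho$ of $\mathcal A'$ that satisfies (C1)–(C3) and $\Pi(\operatorname{val}\rho-\operatorname{cnt}\rho)=0$. By (C1), (C3) and (3),
$$f(\operatorname{val}\rho)\ge 2^m/(4d)\ge(m+1)K\ge f(\operatorname{cnt}\rho).$$
So $\operatorname{val}\rho-\operatorname{cnt}\rho\in\mathbb Np$, and (2) has a solution. The "if" direction now follows from Lemma 11.

Conversely, take a solution of (2) as in the last sentence of Lemma 11, and suppose $m\ge m_0$. Then
$$\Big\|\sum_j\lambda_jp_j\Big\|\ge2^{m-1}-(m+1)K>0 .$$
Since $r\le d$, we can order the $p_j$ and choose $k$ so that $\lambda_1g\ge(2^{m-1}-(m+1)K)/d$. The corresponding run $\rho$ of $\mathcal A'$ has $\operatorname{val}\rho-\operatorname{cnt}\rho=\lambda_1p$. So it satisfies (C1), (C2) and $\Pi(\operatorname{val}\rho-\operatorname{cnt}\rho)=0$. By (3),
$$f(\operatorname{val}\rho)=\lambda_1g+f(\operatorname{cnt}\rho)\ge\frac{2^m}{2d}-2(m+1)K\ge\frac{2^m}{4d}.$$
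This is (C3), so $\rho$ gives a balanced run of $\mathcal B$. ∎

### 5.3 Complexity analysis

*Proof of Proposition 9.* Guess a tail, and verify it by guessing its path and cycles edge by edge. Then choose one of the two alternatives of Lemma 12.

In the first alternative, guess $\sigma$ one transition at a time, maintaining $\operatorname{val}(\sigma)$ and $\operatorname{cnt}(\sigma)$. Then guess $\lambda$ and check (2). The $p_j$ are independent, so by Cramer's rule each $\lambda_j$ has $O(d\log K)$ bits.

In the second alternative, store the tail and $k$, and continue with $\mathcal B$. A transition of $\mathcal B$ is verified by guessing the bits $\delta_j$ and at most one transition of $\mathcal A$. Thus $\mathcal B$ is presented with $O(d^2\log K)$ additional space.

After at most $d$ rounds the dimension is $0$. Then every run is balanced, and only graph reachability remains. Each round multiplies the logarithm of the size by $O(d^2)$. So this logarithm never exceeds $(2d)^{O(d)}\log S$, and the space bound follows. ∎

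## 6 Digit sums require exponential space

In this section a *system* is an existentially quantified conjunction of linear constraints and equations $y=s(x)$.

By Kummer's classical identity, $s(x)+s(y)-s(x+y)$ is the number of carries in the addition of $x$ and $y$. So the relation $x\perp y$, meaning that $x$ and $y$ have no one in a common position, is defined by $s(x+y)=s(x)+s(y)$. Bitwise conjunction is defined by
$$z=x\,\&\,y\iff\exists x',y'\ (x=z+x'\wedge y=z+y'\wedge z\perp x'\wedge z\perp y'\wedge x'\perp y').$$
We write $x\sqsubseteq y$ for $x=x\,\&\,y$.

We want a short system for multiplication by $2^{2^n}$. Repeated squaring doubles the number of multiplications at every step. The classical way to share them uses a universal quantifier [FR74]. The next lemma shares them by means of digit sums instead.

**Lemma 13.** *For each $m$ there is a system $\chi_m(U,H,C',J,x_1,y_1,\dots,x_m,y_m)$ with $O(m)$ atoms such that, for every $B=2^k$ with $k\ge1$,*
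$$\exists U,H,C',J\ \big(H=BU\wedge J=BC'\wedge\chi_m\big)\iff\bigwedge_{i=1}^m y_i=Bx_i .$$

*Proof.* The system $\chi_m$ has further existential variables $P,C,Z,P_1,\dots,P_m$, and the following constraints:

1. $s(P)=1$ and $2H-U=P-1$;
2. $C<P$ and $C\perp H$;
3. $Z=(C+U)\,\&\,H$, $\ C'=C+U-Z$ and $C=2J$;
4. for each $i$: $\ s(P_i)=1$, $\ P_i\sqsubseteq2Z+1$, $\ x_i=s(Z\,\&\,(P_i-1))$ and $y_i=s(U\,\&\,(P_i-1))$.

Assume $H=BU$ and $J=BC'$, and let $W=2B$. Constraint 1 says that $P$ is a power of two with $(W-1)U=P-1$. Equivalently, $P=W^n$ and $U=\sum_{j<n}W^j$ for some $n\in\mathbb N$. Constraint 2 then says that $C=\sum_{j<n}c_jW^j$ with $0\le c_j<B$.

The base-$W$ digits of $C+U$ are the numbers $c_j+1$. Hence $Z=B\sum_{j:\,c_j=B-1}W^j$, and the digits of $C'$ are $(c_j+1)\bmod B$. The equation $C=2J=WC'$ therefore holds exactly when $c_j=j\bmod B$ for all $j<n$ and $B\mid n$.

So constraints 1–3 have exactly one solution for each multiple $n$ of $B$, and no other solutions. In this solution,
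$$2Z+1=\sum_{t=0}^{n/B}W^{tB}.$$
Constraint 4 selects $P_i=W^{tB}$ for an arbitrary $t\le n/B$, and it sets $x_i=t$ and $y_i=tB$. Since $n$ can be arbitrarily large, the lemma follows. ∎

**Lemma 14.** *Given $n$ and $m$ in unary, one can construct in polynomial time a system that defines $\bigwedge_{i\le m}y_i=2^{2^n}x_i$.*

*Proof.* The case $n=0$ is linear. For $n\ge1$, Lemma 13 reduces the $m$ multiplications to two multiplications by $2^{2^n}$. These amount to four multiplications by $2^{2^{n-1}}$, and all four are defined by a single recursive instance with $m=4$. The total number of atoms is $O(m+n)$. ∎

**Proposition 15.** *Satisfiability of systems is EXPSPACE-hard.*

*Proof.* We encode a computation by bit masks, in the manner of [JM84]. Fix a deterministic one-tape Turing machine for an EXPSPACE-complete language, and let its halting configurations repeat forever. Given an input, choose $n\ge1$, polynomial in the input length, such that the input and the computation fit in $k-1$ cells, where $k=2^n$. Put $B=2^k$.

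Write each configuration as a word of length $k$ that begins with a separator $\#$. Concatenate the successive configurations into an infinite word $w_0w_1\cdots$ over a fixed alphabet $\Gamma$. There is a fixed map $\delta:\Gamma^3\to\Gamma$ with
$$w_{t+k+1}=\delta(w_t,w_{t+1},w_{t+2})\qquad\text{for all }t\ge0.$$
The input is accepted if and only if a letter carrying the accepting state occurs in this word.

For $a\in\Gamma$, let $I_a=\sum_{t\le k,\ w_t=a}2^t$. Suppose the initial configuration has its non-blank cells at positions $1,\dots,e$. Then $I_\#=1+B$ and $I_{\text{blank}}=B-2^{e+1}$, and the other $I_a$ have polynomially many bits.

Introduce variables $P$, $X_a$ and $Y_a$ for $a\in\Gamma$. By Lemma 14 we can define $B=B\cdot1$ and $Y_a=BX_a$. Add the following constraints:

- $s(P)=1$, $\ P\ge2B$, $\ \sum_aX_a=P-1$, and $X_a\perp X_b$ for $a\ne b$;
- $X_a\,\&\,(2B-1)=I_a$ for all $a$;
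- $(4Y_a)\,\&\,(2Y_b)\,\&\,Y_c\,\&\,(2P-1)\sqsubseteq2X_{\delta(a,b,c)}$ for all $a,b,c$;
- $\sum_{a\text{ accepting}}X_a\ge1$.

The first line says that the $X_a$ mark the letters of a word of length $\log P\ge k+1$. The second fixes its first $k+1$ letters. The third, read at bit $t+k+2$, imposes the recurrence whenever $t+k+1<\log P$. So the first three lines describe exactly the prefixes of $w_0w_1\cdots$ of length at least $k+1$. The last line can be satisfied in addition if and only if the machine accepts. ∎

## 7 Binary search over straight-line programs

Following [HMS25], a *program* is a sequence of assignments, starting with $x_0\gets0$, of the forms
$$x_i\gets0,\qquad x_i\gets x_j+x_k,\qquad x_i\gets2^{x_j},\qquad x_i\gets a\cdot x_j\qquad(j,k<i,\ a\in\mathbb Q),$$
in which every variable evaluates to an integer. Rational constants are written in binary. Programs extend the power circuits of [MUW12]. We use two known results.

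**Fact A** [CMS24, Theorem 1]. *Feasibility of linear-exponential systems over $\mathbb Z$ is in NP.*

**Fact B** [HMS25, Theorem 1]. *If the maximum of a linear-exponential term over the solutions in $\mathbb N$ of a linear-exponential system is attained, then it is attained at a solution given by a program of polynomial bit size.*

Fact A extends to positive Boolean combinations of systems, by guessing disjuncts. Also, the assignments of a program are themselves a system over $\mathbb Z$.

Consider the problem of maximising $\tau$ subject to $\varphi$, and suppose the maximum $V$ exists. Add two variables whose difference is $\tau$, and apply Fact B. We obtain a bound $n\ge6$, polynomial in the input size, such that some program of size at most $n$ contains both $V$ and an optimal solution. Our algorithm knows $n$, but not this program.

**Proposition 16.** *If $V$ exists, a program for $V$ can be computed in polynomial time with an NP oracle.*

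The algorithm finds the leading exponent of $V$ recursively, finds its coefficient by ordinary binary search, subtracts, and repeats. We show that only polynomially many different exponents can ever appear.

### 7.1 Sparse numbers

Fix the unknown program. Let $D\le2^n$ be the product of its denominators. Let $E\subseteq\mathbb N$ consist of $0$ and the values of all arguments of exponentials, so $|E|\le n$. By induction on the program, each of its values equals $\sum_{e\in E}q_e2^e$ for some $q_e$ with $Dq_e\in\mathbb Z$ and $\sum_e|q_e|\le2^n$.

Call a rational number *sparse with support $J\subseteq E$* if it equals $\sum_{e\in J}q_e2^e$ with $Dq_e\in\mathbb Z$ and $\sum_e|q_e|\le2^{n+1}$. Put
$$G=4n,\qquad G'=(n+1)G,\qquad w=n(G+G'),\qquad \mathcal E=\{e+c: e\in E,\ c\in\mathbb N,\ c\le2G\}.$$
Since $0\in E$ and $2G\le2^n$, the number $V$ and all elements of $\mathcal E$ are sparse. The next lemma exploits large gaps between exponents, as does the sign test of [HMS25].

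**Lemma 17.** *Let $R\ne0$ be sparse with support $J$, and let $t=\lfloor\log|R|\rfloor$. Call $Y=(a/b)2^i$ a candidate if $a,b,i\in\mathbb Z$, $\ 1\le b\le2^n$ and $t-w\le i\le t$.*

1. *The number $t+G$ belongs to $\mathcal E$.*
2. *Some candidate satisfies $|R-Y|\le2^{i-G'-2}$.*
3. *If a candidate satisfies $|R-Y|\le2^{i-G'}$, then $|R-Y|<|R|$, and $R-Y$ is sparse with support a proper subset of $J$.*

*Proof.* For $i\in\mathbb Z$, split $R=R^{\ge i}+R^{<i}$ according to whether $e\ge i$ or $e<i$. Then $R^{\ge i}\in(2^i/D)\mathbb Z$. Moreover,
$$\text{if } E\cap[i-g,i)=\emptyset,\text{ then } |R^{<i}|\le2^{n+i-g}. \tag{4}$$

*Part 1.* Suppose $E$ misses $[t-G,t+G)$. By (4), $|R^{<t+G}|\le2^{t-1}$, so $R^{\ge t+G}\ne0$. Then $|R|\ge2^{t+G-n}-2^{t-1}\ge2^{t+1}$, a contradiction. So $t+G-e\in[1,2G]$ for some $e\in E$.

*Part 2.* Let $g=G+G'$. Among the $n+1$ disjoint intervals $[i-g,i)$ with $i=t,t-g,\dots,t-ng$, one misses $E$. Take $Y=R^{\ge i}$ and apply (4).

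*Part 3.* In the same way, $E$ misses $[i'-G,i')$ for some $i'\in[i-nG,i]$. By (4),
$$|Y-R^{\ge i'}|\le2^{i-G'}+2^{n+i'-G}\le2^{n+1+i'-G}<2^{i'-2n}.$$
Both $Y$ and $R^{\ge i'}$ are integer multiples of $2^{i'}/(bD)$, and $bD\le2^{2n}$. So they are equal, and $R-Y=R^{<i'}$. Finally, $|R-Y|\le2^{i-G'}<2^t\le|R|$, so at least one term of $R$ has been removed. ∎

### 7.2 The search

The algorithm maintains one growing program and a *table* of numbers that this program computes. Initially the table holds $0,\dots,2G$. An *explicit number* is a rational linear combination of $1$ and of powers $2^\theta$, with $\theta\ge 0$ in the table.

A *probe* is a non-decreasing or non-increasing function $F:\mathbb Z\to\mathbb Z$ whose graph is given by an existential positive formula over linear-exponential constraints. By monotonicity, $F(V)$ is the maximum or the minimum of $F(\tau(\boldsymbol x))$ over the solutions $\boldsymbol x$ of $\varphi$. So, by Fact A, two oracle queries compare $F(V)$ with a given explicit number or table entry.

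> **Algorithm** $\mathrm{Learn}(F)$
>
> *Input:* a probe $F$ such that $F(V)$ is sparse. *Effect:* adds $F(V)$ to the table.
>
> 1. $A\gets0$
> 2. **while** $F(V)\ne A$ **do**
> 3. $\quad\varepsilon\gets$ the sign of $R:=F(V)-A$
> 4. $\quad F'\gets$ the probe $z\mapsto\big\lfloor\log\max\big(1,\ \varepsilon2^G(F(z)-A)\big)\big\rfloor$
> 5. $\quad$**if** $F'(V)$ is not in the table **then** call $\mathrm{Learn}(F')$
> 6. $\quad\theta\gets$ the table entry equal to $F'(V)$
> 7. $\quad$find a candidate $Y$ for $R$ with $|R-Y|\le2^{i-G'}$, and set $A\gets A+Y$
> 8. extend the program so that it computes $A$, and add $A$ to the table

*Proof of Proposition 16.* We call $\mathrm{Learn}$ on the identity function.

*One call.* The function $F'$ is monotone. Put $\zeta=\varepsilon2^G(F(z)-A)$. Then $y=F'(z)$ is defined by
$$y\ge0\ \wedge\ \big(2^y\le\zeta<2^{y+1}\ \vee\ (\zeta<1\wedge y=0)\big),$$
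which needs only one copy of the formula for $F$. Suppose $R$ is sparse, and let $t=\lfloor\log|R|\rfloor$. By Lemma 17(1), $F'(V)=t+G\in\mathcal E$. So the recursive call is legitimate, and $\theta=t+G$.

In line 7, the power $2^t=2^{-G}2^\theta$ is explicit. Ordinary binary search therefore finds a rational $y$ with $|R/2^t-y|\le2^{-w-G'-2}$. Prefix search with the oracle then finds integers $a$, $b\in[1,2^n]$ and $j\in[0,w]$ with
$$|y-(a/b)2^{-j}|\le2^{-j-G'-1}.$$
Such integers exist by Lemma 17(2). Any such triple gives a candidate $Y=(a/b)2^{t-j}$ as required in line 7. This candidate is explicit, with a coefficient of $\mathrm{poly}(n)$ bits.

By Lemma 17(3), $R$ stays sparse, while $|R|$ and its support shrink. So the loop runs at most $n$ times. In line 8 we first compute the multiple of $A$ by a common denominator and then divide. In this way all variables of the program remain integers.

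*The number of calls.* Every call except the first has a value $v=F(V)\in\mathcal E$ that is not yet in the table. In particular, $v>2G$. Its recursive calls have values at most $G+\log v<v$. So, apart from the first call, the values on the recursion stack strictly decrease. Moreover, a finished call leaves its value in the table. Hence each element of $\mathcal E$ is the value of at most one recursive call, and there are at most $1+n(2G+1)$ calls in total.

Each call adds $\mathrm{poly}(n)$ symbols to the program. Each level of recursion adds $\mathrm{poly}(n)$ symbols to the formula of the probe. The running time is therefore polynomial. ∎

## 8 Proofs of Theorems 1, 2 and 3

Formulae without $2^{(\cdot)}$ and $s$ give automata of dimension $0$, for which only reachability has to be tested. So we may assume $d\ge1$ in Lemma 4.

*Proof of Theorem 1.* Lemma 4 produces a segmented automaton for which $d$, $\log S$ and $\xi$ are polynomial. Proposition 5 and Savitch's theorem give membership in PSPACE. Conjunctions of regular constraints express non-emptiness of an intersection of finite automata, which is PSPACE-hard [Koz77]. ∎

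*Proof of Theorem 2.* By Lemma 4 and Proposition 9, satisfiability is decidable in non-deterministic space $(2d)^{O(d)}\mathrm{poly}(|\varphi|)$. This is exponential in general, and polynomial for bounded $d$. Savitch's theorem gives both upper bounds. The lower bound is Proposition 15. ∎

*Proof of Theorem 3.* Minimisation reduces to maximisation by negating $\tau$. One query decides feasibility.

Let $T_0=2^n$ and $T_{j+1}=2^{T_j}$. By induction, every value of a program of size at most $n$ is at most $T_n$ in absolute value. The objective takes integer values, so its maximum exists whenever the problem is feasible and bounded. Hence a feasible problem is unbounded if and only if $\varphi\wedge\tau>T_n$ is feasible. This is one query of polynomial size.

Otherwise, Proposition 16 gives a program for $V$. Some program of size at most $n$ describes a solution of $\varphi\wedge\tau=V$. By Fact A, it is in NP to decide whether a given string extends to such a program: guess the extension, and test the feasibility over $\mathbb Z$ of its assignments together with $\varphi\wedge\tau=V$. Prefix search now finds an optimal solution. ∎

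**Integer variables.** The reduction from $\mathbb Z$ to $\mathbb N$ in [CMS24, Section 8] guesses the signs of the variables and passes to their absolute values. For negative $x$, the remainder of $x$ modulo a power of two is a regular function of $|x|$ and that power. Theorems 1 and 2 therefore also hold for systems over $\mathbb Z$ in which regular constraints and digit sums refer to absolute values.

## 9 Future directions

Our lower bound uses unboundedly many digit sums. We do not know the exact complexity when there are arbitrarily many exponentials and regular constraints but only one digit sum. It lies between PSPACE and EXPSPACE.

Theorem 3 relies on Fact B, which is known only without regular constraints. It is natural to ask whether optimisation with regular constraints is possible in polynomial space, with an exponentially long program as output.

Finally, all our results concern a single base. Existential Büchi arithmetic in two coprime bases is now known to be decidable [Nie26]. Deciding systems with both $2^x$ and $3^x$ would, however, require progress on open problems in number theory [KLN+25].
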